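\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\explore}{\textsc{Explore}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Asymmetric Ramsey Properties of Random Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $Y\to(A_1,\dots,A_r)$ if every $r$-colouring of $Y\se\N$ contains, for some $i$, a solution of $A_ix=0$ with distinct entries of colour $i$. The arithmetic version of the Kohayakawa--Kreuter conjecture, due to Aigner-Horev and Person, predicts that for partition regular matrices with densities $m(A_1)\ge\dots\ge m(A_r)$ the threshold for $[n]_p\to(A_1,\dots,A_r)$ is $n^{-1/m(A_1,A_2)}$. We prove this whenever
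\[
m(A_1)\le \exp\big(m(A_2)/1000\big).
\]
This range is best possible up to the constant, as $1/1000$ cannot be replaced by $4$. We also prove the conjecture whenever $m(A_1)=m(A_2)$, whenever the critical part of $A_1$ has $d$ degrees of freedom and at most $2(d-1)^2+1$ variables, and for Schur's equation against an arbitrary system.
\end{abstract}

\maketitle

\section{Introduction}

Given integer matrices $A_1,\dots,A_r$ and a set $Y\se\N$, we write $Y\to(A_1,\dots,A_r)$ if, however $Y$ is coloured with $1,\dots,r$, there is an $i$ such that $A_ix=0$ has a solution whose entries are distinct elements of colour $i$. A \emph{Rado matrix} is a non-zero integer matrix $A$ of full row rank such that $Ax=0$ has a solution in distinct positive integers and has a monochromatic solution in every finite colouring of $\N$. The second property was characterised by Rado~\cite{Rado}. The basic examples are Schur's equation $x+y=z$ and the systems defining arithmetic progressions.

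Let $[n]_p$ contain each element of $\{1,\dots,n\}$ independently with probability $p$. Graham, R\"odl and Ruci\'nski~\cite{GRR} found the threshold at which Schur's theorem for two colours holds in $[n]_p$. By the work of R\"odl and Ruci\'nski~\cite{RR} and of Friedgut, R\"odl and Schacht~\cite{FRS} (see also~\cite{HT}), the threshold for $[n]_p\to(A,\dots,A)$ is $n^{-1/m(A)}$ for every Rado matrix $A$, where
\[
m(A):=\max\left\{\frac{|W|-1}{\dim_A W-1}: |W|\ge2\right\}.
\]
Here $W$ runs over sets of columns, and $\dim_AW$ is the dimension of the projection of the rational kernel of $A$ to the coordinates in $W$. Equivalently, $\dim_AW=|W|-\rank A+\rank A_{\overline W}$, where $A_{\overline W}$ consists of the columns outside $W$.

For graphs, the asymmetric problem is the subject of the Kohayakawa--Kreuter conjecture~\cite{KK}. Its $1$-statement was proved by Mousset, Nenadov and Samotij~\cite{MNS}. Its $0$-statement was first obtained for particular families, among them cliques against cycles by Liebenau, Mattos, Mendon\c{c}a and Skokan~\cite{LMMS}. It was then reduced to a deterministic problem by Bowtell, Hancock and Hyde~\cite{BHH} and by Kuperwasser, Samotij and Wigderson~\cite{KSW}, and that problem was solved by Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}. The counterpart for the integers was formulated by Aigner-Horev and Person~\cite{AHP} in terms of
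\begin{equation}\label{eq:mAB}
m(A,B):=\max\left\{\frac{|W|}{\dim_AW-1+1/m(B)}:|W|\ge2\right\}.
\end{equation}

\begin{conjecture}[Aigner-Horev and Person]\label{conj}
Let $r\ge2$ and let $A_1,\dots,A_r$ be Rado matrices with $m(A_1)\ge\dots\ge m(A_r)$. There are $c,C>0$ such that
\[
\lim_{n\to\infty}\Pr\big[[n]_p\to(A_1,\dots,A_r)\big]=
\begin{cases}
1&\text{if }p\ge Cn^{-1/m(A_1,A_2)},\\
0&\text{if }p\le cn^{-1/m(A_1,A_2)}.
\end{cases}
\]
\end{conjecture}

The first line, the $1$-statement, is proved in~\cite{AHP} for all tuples. To our knowledge, the $0$-statement has been established for three families. Hancock and Treglown~\cite{HT} treated pairs of single equations, and pairs whose densest subsystems have the same numbers of rows and of columns. Zohar~\cite{Zohar} treated pairs of arithmetic progressions.

In this paper, we prove the conjecture for systems of any size and shape, provided that the first density is at most exponential in the second. We also prove it under two other conditions. Call an inclusion-minimal set $W$ attaining the maximum in~\eqref{eq:mAB} a \emph{critical set} for $(A,B)$.

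\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_r$ be as in Conjecture~\ref{conj}. Let $W$ be a critical set for $(A_1,A_2)$, and put $k=|W|$ and $d=\dim_{A_1}W$. The conclusion of the conjecture holds in each of the following cases:
\begin{enumerate}[label=$(\roman*)$]
\item $m(A_1)\le\exp\big(m(A_2)/1000\big)$;
\item $k-1\le (d-1)^2\max\{2,m(A_2)\}$;
\item $A_2$ is the matrix of Schur's equation.
\end{enumerate}
\end{theorem}

We always have $d\ge2$ and $k-1\le(d-1)m(A_1)$. Hence $(ii)$ includes every tuple with $m(A_1)=m(A_2)$ and every tuple with $m(A_1)\le2$, and so all the cases of the conjecture proved in~\cite{HT}. Together, $(ii)$ and $(iii)$ settle Schur's equation against every Rado matrix. Progressions of very different lengths are not covered, so the theorem does not contain all of~\cite{Zohar}.

Our second result shows that the exponential function in $(i)$ is the true boundary. In particular, the conjecture needs an additional hypothesis.

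\begin{theorem}\label{thm:sharp}
There are Rado matrices $A,B$, with $m(B)$ arbitrarily large and
\[
m(B)<m(A)\le\exp\big(4m(B)\big),
\]
such that, for some $\eps>0$, we have $\Pr\big[[n]_p\to(A,B)\big]\to1$ whenever $p\ge n^{-1/m(A,B)-\eps}$.
\end{theorem}

We do not determine the threshold for these pairs.

The proof of Theorem~\ref{thm:main} explores a minimal Ramsey hypergraph by attaching flowers, following Kreuter~\cite{Kreuter} and~\cite{LMMS}, with the attachment points ordered as in~\cite{KSW}. Two parts of the argument for graphs have no direct translation. First, a solution of $A_2x=0$ may satisfy further equations, and then a flower need not be an unlikely structure. We deal with this by enlarging the family of sets forbidden in the second colour. Second, the decompositions in~\cite{CMSW} come from orienting edges, and a set of vectors has no such structure. Matroids, which were used for special densities in~\cite{KSW}, take the place of orientations here. We combine a Hall-type lemma for matroids with random sampling inside pieces of polynomial size.

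Section~\ref{sec:tech} derives Theorem~\ref{thm:main} from a deterministic statement, which Section~\ref{sec:reduction} reduces to four lemmas. Those about colourings are proved in Section~\ref{sec:structural}. The exploration algorithm is given in Section~\ref{sec:algo} and analysed in Section~\ref{sec:analysis}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp}, and the appendix collects some calculations with densities.

\section{The main technical result}\label{sec:tech}

Until the end of Section~\ref{sec:analysis}, fix $A_1,A_2$ and a critical set satisfying one of $(i)$--$(iii)$. Put
\[
\mu=m(A_2),\qquad m=m(A_1,A_2),\qquad \alpha=1-1/\mu,\qquad a=\lceil\mu\rceil-1 .
\]
For a finite subset $W$ of a rational vector space, let $\langle W\rangle$ be its span, let $\dim W=\dim\langle W\rangle$, and define
\[
\lambda(W)=\dim W-|W|/m .
\]
Let $H$ be the set of coordinate functionals on $\ker A_1$ indexed by the critical set, so that $|H|=k$ and $\dim H=d$. The following facts are checked in the appendix.

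\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=$(\alph*)$]
\item We have $1<\mu\le m\le m(A_1)$, and any two elements of $H$ are linearly independent.
\item We have $\lambda(H)=\alpha$. If $\emptyset\ne W\subsetneq H$, then $\lambda(W)\ge\alpha$, with equality only if $|W|=1$ and $m=\mu$.
\item At least one of the following holds:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\alpha m\le a(d-1)$;
\item $m>(d-1)\mu$ and $\mu\ge1000\ln m$;
\item $A_2$ is the matrix of Schur's equation and $m>2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

We fix one of (C1)--(C3) that holds and refer to it as \emph{the case}.

A \emph{system} is a pair $\cS=(X,U)$, where $X\se\N$ is a finite set of \emph{points} and $U\se\Q^X$ is a subspace containing the vector $\iota_X=(x)_{x\in X}$. One should think of $U$ as the solution space of those equations among the points that have been recorded. We write $U|_W$ for the projection of $U$ to $\Q^W$, and set
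\[
\lambda(\cS)=\dim U-|X|/m .
\]
Two systems are \emph{isomorphic} if some bijection between their points carries one subspace to the other. A set $Y$ \emph{contains} $\cS$ if $X\se Y$.

\begin{theorem}\label{thm:tech}
There are constants $M\ge1$ and $\eps>0$, and sets $\cJ_0,\cJ_1,\dots$ of isomorphism classes of systems, with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item We have $|\cJ_t|\le M^{t+1}$. Each system in $\cJ_t$ has at least $t-M$ points and satisfies $\lambda\le\alpha$.
\item Let $T\in\N$ and let $Y$ be a finite set with $Y\to(A_1,A_2)$. Then $Y$ contains either a system in $\cJ_T$, or a system in $\cJ_0\cup\dots\cup\cJ_T$ with $\lambda\le-\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $1$-statement is the main result of~\cite{AHP}. For the $0$-statement we use only the first two colours. Let $c=1/(2M)$ and $p\le cn^{-1/m}$.

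If $[n]_p$ contains a system isomorphic to $\cS=(X,U)$, then some vector of $U\cap[n]^X$ has distinct entries, all in $[n]_p$. Since $|U\cap[n]^X|\le n^{\dim U}$, this has probability at most $n^{\dim U}p^{|X|}\le c^{|X|}n^{\lambda(\cS)}$. Applying Theorem~\ref{thm:tech} with $T=\lceil\log_2n\rceil$ gives
\[
\Pr\big[[n]_p\to(A_1,A_2)\big]\le M^{T+1}c^{T-M}n^{\alpha}+\sum_{t\ge0}M^{t+1}c^{t-M}n^{-\eps}
=O\big(n^{\alpha-1}+n^{-\eps}\big),
\]
which tends to zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:reduction}

We first turn the problem into one about a hypergraph whose edges are small systems. The \emph{union} of $(X,U)$ and $(X',U')$ is the system on $X\cup X'$ whose subspace consists of all $y$ with $y|_X\in U$ and $y|_{X'}\in U'$.

Suppose that a linear map $\psi\colon\langle H\rangle\to\Q$ sends $H$ injectively into $\N$. Identify $\psi(H)$ with $H$ through $\psi$, and equip it with the space of restrictions to $H$ of all linear maps $\langle H\rangle\to\Q$. The resulting system is a \emph{red edge}. All red edges are isomorphic and have $\lambda=\alpha$. Every solution of $A_1x=0$ in distinct positive integers contains one.

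In case (C3), a \emph{blue edge} is a triple $\{x,y,x+y\}$ with the solution space of Schur's equation. In the other two cases we need a larger family. The \emph{height} of a subspace of $\Q^X$ is the least $T$ such that it can be defined by linear equations with integer coefficients in $[-T,T]$. Let $h$ be the number of columns of $A_2$. Choose $T_h\le T_{h-1}\le\dots\le T_1$ in turn, so that
\begin{enumerate}[label=(T\arabic*)]
\item $T_h$ bounds the heights of all coordinate projections of $\ker A_2$, and of all coordinate projections of the subspace of a union of at most $h$ red edges;
\item for $j<i\le h$, the number $T_j$ bounds the heights of all coordinate projections of subspaces of $\Q^i$ of height at most $T_i$.
\end{enumerate}
Each condition involves finitely many subspaces up to renaming coordinates, so this is possible. For $C\se\N$ with $1\le|C|\le h$, let $U(C)$ be the smallest subspace of $\Q^C$ that contains $\iota_C$ and has height at most $T_{|C|}$. Put
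\[
\rho(C)=\dim U(C)\qquad\text{and}\qquad\nu(C)=\rho(C)-|C|/\mu .
\]
Singletons have $\nu=\alpha$. In cases (C1) and (C2), a \emph{blue edge} is a system $(C,U(C))$ where $C$ is inclusion-minimal subject to $2\le|C|\le h$ and $\nu(C)\le\alpha$.

Every solution $x$ of $A_2x=0$ in distinct positive integers contains a blue edge. Indeed, if $W$ attains $m(A_2)$ and $C=\{x_i:i\in W\}$, then $\rho(C)\le\dim_{A_2}W$ by (T1), so $\nu(C)\le\alpha$. In each case, there are finitely many isomorphism classes of edges.

We often identify an edge with its set of points. A finite family $\cH$ of edges is \emph{Ramsey} if every red--blue colouring of its points makes some red edge entirely red or some blue edge entirely blue. It is \emph{Ramsey minimal} if no proper subfamily is Ramsey. Our first lemma is standard (compare~\cite{Kreuter,LMMS}).

\begin{lemma}\label{lem:critical}
A Ramsey minimal family $\cH$ is connected and contains a red edge. For every $E\in\cH$ and $x\in E$, there is an edge $E'\in\cH$ of the other colour with $E\cap E'=\{x\}$.
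\end{lemma}

The next lemma is the main step, and the only one that uses the inequalities in (C1)--(C3). Let $G$ be a set of vectors and $F\se H$. A \emph{copy} of $F$ in $G$ is a subset $\psi(F)\se G$, where $\psi$ is linear on $\langle F\rangle$ and injective on $F$. Call $Z\se G$ \emph{sparse} if $|W|-1<\mu(\dim W-1)$ for all $W\se Z$ with $|W|\ge2$. Call it \emph{sum-free} if no distinct $x,y,z\in Z$ satisfy $x+y=z$.

\begin{lemma}\label{lem:colour}
Let $G$ be a finite subset of a rational vector space, with $\lambda(W)\ge0$ for all $W\se G$. There is a set $Z\se G$ which meets every copy of $H$ in $G$, and which is sparse in cases \textup{(C1)} and \textup{(C2)}, and sum-free in case \textup{(C3)}.
\end{lemma}

The other two lemmas concern an algorithm \explore, defined in Section~\ref{sec:algo}. Its input is a Ramsey minimal family $\cH$, whose union we denote by $(V,U)$, and a system $\cS_0=(X_0,U_0)$ with $\emptyset\ne X_0\se V$ and $U|_{X_0}\se U_0$. Step $i$ produces a system $\cS_i$ by adding edges of $\cH$ to $\cS_{i-1}$, and is declared either \emph{regular} or \emph{degenerate}.

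\begin{lemma}\label{lem:steps}
\begin{enumerate}[label=$(\alph*)$]
\item \explore\ ends at $(V,U)$ after finitely many steps, and each regular step adds a point.
\item Regular steps do not increase $\lambda$, and degenerate steps strictly decrease it.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:count}
For every $D$ there is an $M$ such that the following holds for all $t\ge0$. Consider all runs in which $\cS_0$ is a red edge of $\cH$ and at most $D$ of the first $t$ steps are degenerate. The systems $\cS_t$ of these runs lie in at most $M^{t+1}$ isomorphism classes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
We first show that the union $(V,U)$ of any Ramsey minimal family $\cH$ satisfies
\begin{equation}\label{eq:negative}
\lambda(V,U)<0 .
\end{equation}
For $x\in V$, let $g_x$ be the functional $y\mapsto y_x$ on $U$. These functionals are distinct, since $\iota_V\in U$, so we may identify $V$ with $G=\{g_x:x\in V\}$. Then $\dim W=\dim U|_W$ for $W\se V$.

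Each red edge of $\cH$ is a copy of $H$ in $G$. In case (C3), no blue edge is sum-free. In the other cases each blue edge $C$ has $\dim C\le\rho(C)$, so $\nu(C)\le\alpha$ shows that it is not sparse. If a set $Z$ as in Lemma~\ref{lem:colour} existed, colouring $Z$ blue and the rest red would show that $\cH$ is not Ramsey. Hence $\lambda(W)<0$ for some $W\se G$. Running \explore\ from $(W,U|_W)$ and using Lemma~\ref{lem:steps} gives~\eqref{eq:negative}.

As $m$ is rational, all values of $\lambda$ are integer multiples of some $\eps>0$. Let $D=\alpha/\eps+1$, and let $\cJ_t$ be the set of classes counted in Lemma~\ref{lem:count}. Taking $M\ge D$, we obtain $(a)$ from Lemmas~\ref{lem:steps} and~\ref{lem:count}.

If $Y\to(A_1,A_2)$, then the edges inside $Y$ form a Ramsey family. Take a Ramsey minimal subfamily and run \explore\ from one of its red edges. By~\eqref{eq:negative}, there is a first $t$ with $\lambda(\cS_t)\le-\eps$. Since $\lambda(\cS_0)=\alpha$ and $\lambda(\cS_{t-1})\ge0$, at most $D$ of the first $t$ steps are degenerate. The system $\cS_{\min\{t,T\}}$ therefore satisfies $(b)$.
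\end{proof}

\section{The structural lemmas}\label{sec:structural}

This section contains the proofs of Lemmas~\ref{lem:critical} and~\ref{lem:colour}.

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
If $\cH$ were disconnected, we could colour its components separately. If it had no red edge, we could colour everything red. Now take a colouring which shows that $\cH\sm\{E\}$ is not Ramsey. All points of $E$ must have the colour of $E$. After we switch the colour of $x$, some edge $E'$ lies entirely in its own colour. This edge contains $x$, so its colour is not that of $E$, and it avoids $E\sm\{x\}$.
\end{proof}

For the rest of the section, let $G$ be as in Lemma~\ref{lem:colour}. Thus a subspace of dimension $j$ contains at most $mj$ elements of $G$, and in particular $0\notin G$. A \emph{direction} is a one-dimensional subspace.

If $F\se H$ and $\lambda(F)<1$, then every copy $S$ of $F$ in $G$ has $\dim S=\dim F$, since otherwise $\lambda(S)<0$. The map from $F$ to $S$ therefore preserves $\lambda$ on all subsets. We shall use this together with submodularity:
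\begin{equation}\label{eq:submod}
\lambda(X\cup S)\le\lambda(X)+\lambda(S)-\lambda(X\cap S).
\end{equation}
Given $K_1,\dots,K_j\se G$, their \emph{relation space} $R(K_1,\dots,K_j)$ is the kernel of the addition map $\langle K_1\rangle\oplus\dots\oplus\langle K_j\rangle\to\langle G\rangle$. If the sets are pairwise disjoint, then
\begin{equation}\label{eq:relations}
\dim R(K_1,\dots,K_j)=\sum_i\lambda(K_i)-\lambda\Big(\bigcup_iK_i\Big)\le\sum_i\lambda(K_i).
\end{equation}

We need two classical facts about matroids on a finite set $E$ (see~\cite[Chapter~11]{Oxley}).
\begin{enumerate}[label=(M\arabic*)]
\item If $f\colon2^E\to\Z$ is increasing and submodular, then the sets $I$ such that $|W|\le f(W)$ for all non-empty $W\se I$ are the independent sets of a matroid.
\item If matroids with rank functions $\rk_0,\dots,\rk_b$ satisfy $|W|\le\sum_i\rk_i(W)$ for all $W\se E$, then $E=I_0\cup\dots\cup I_b$ with $I_i$ independent in the $i$-th matroid.
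\end{enumerate}

Call a sequence of sets $S_1,\dots,S_t$ \emph{expanding} if each has an element that lies in none of its predecessors. The next lemma is a relative of Hall's theorem. Its proof follows the induction of Halmos and Vaughan~\cite{HV}.

\begin{lemma}\label{lem:hall}
Let $\cF$ be a family of non-empty subsets of the ground set $E$ of a matroid. Suppose that $\rk(S_1\cup\dots\cup S_t)\ge t$ for every expanding sequence $S_1,\dots,S_t$ in $\cF$. Then some independent set meets every member of $\cF$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, and may assume that $\cF\ne\emptyset$.

Suppose that some expanding sequence of length $t\ge1$ has a union $X\ne E$ of rank exactly $t$. The hypothesis holds for the members of $\cF$ inside $X$, in the restriction to $X$. It also holds for the sets $S\sm X$ with $S\in\cF$ and $S\not\se X$, in the contraction by $X$, because an expanding sequence of these can be appended to the given one. The union of the two independent sets given by induction is as required.

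Otherwise, every expanding sequence of length $t\ge1$ whose union is not $E$ has a union of rank at least $t+1$. Pick an element $x$ of rank one. The hypothesis holds for the members of $\cF$ avoiding $x$, in the contraction by $x$. Add $x$ to the set given by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colour} in case \textup{(C1)}]
Apply (M1) on $G$ with $f(W)=a(\dim W-1)+1$. In this proof, independence and the rank function $\rk$ refer to the resulting matroid. Since $1\le a<\mu$, independent sets are sparse. It is therefore enough to check the hypothesis of Lemma~\ref{lem:hall} for the copies of $H$.

\begin{claim}\label{cl:rank}
Every copy $S$ of $H$ has $\rk(S)\ge a(d-1)+1$.
\end{claim}

\begin{proof}
Let $I$ be a maximal independent subset of $S$. Call a non-empty $Y\se I$ \emph{tight} if $|Y|=f(Y)$. Singletons are tight, and by submodularity so is the union of two intersecting tight sets. Hence the maximal tight sets $Y_1,\dots,Y_j$ partition $I$.

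For $x\in S\sm I$, there is a non-empty $W\se I$ with $|W|\ge f(W\cup\{x\})\ge f(W)\ge|W|$. So $W$ is tight and $x\in\langle W\rangle$. Thus the sets $S\cap\langle Y_i\rangle$ cover $S$. Put $d_i=\dim Y_i$. Lemma~\ref{lem:basic}$(b)$ gives $|S\cap\langle Y_i\rangle|\le m(d_i-\alpha)$ and $|S|=m(d-\alpha)$, so $\sum_i(d_i-\alpha)\ge d-\alpha$.

As $a\le\mu$, the function $z\mapsto(a(z-1)+1)/(z-1+1/\mu)$ is non-increasing for $z\ge1$. Therefore
\[
|I|=\sum_i\big(a(d_i-1)+1\big)\ge\frac{a(d-1)+1}{d-\alpha}\sum_i(d_i-\alpha)\ge a(d-1)+1.\qedhere
\]
\end{proof}

Let $\Phi(X)=\rk(X)-m\lambda(X)$. We show that $\Phi(X\cup S)\ge\Phi(X)+1$ whenever $X\se G$ and $S\not\se X$ is a copy of $H$. There are three possibilities.

Suppose that $\langle X\rangle\cap\langle S\rangle=\{0\}$. For non-empty $W\se X$ and $W'\se S$ we have $f(W\cup W')\ge f(W)+f(W')$. So the union of independent subsets of $X$ and of $S$ is independent. By Claim~\ref{cl:rank}, the rank grows by at least $a(d-1)+1$, while $m\lambda$ grows by $\alpha m\le a(d-1)$.

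Suppose that $\langle X\rangle\cap\langle S\rangle\ne\{0\}$ and $S\not\se\langle X\rangle$. An element outside $\langle X\rangle$ can be added to any independent subset of $X$, so the rank grows. If $S$ meets $X$, then $\lambda$ does not grow, by~\eqref{eq:submod} and Lemma~\ref{lem:basic}$(b)$. If it does not, then $\lambda$ changes by at most $\alpha-1<0$.

Finally, if $S\se\langle X\rangle$, then $m\lambda$ drops by $|S\sm X|\ge1$.

It follows that the union $X$ of an expanding sequence of $t$ copies has $\Phi(X)\ge t$. Since $\lambda(X)\ge0$, we get $\rk(X)\ge t$.
\end{proof}

The argument so far has used only the matroid of $G$. In case (C2) we also use the fact that a linear map is determined by its values on a basis, which limits the number of copies.

\begin{proof}[Proof of Lemma~\ref{lem:colour} in case \textup{(C2)}]
If $d\ge3$, then $m>2$. If $d=2$, then $k=m(2-\alpha)>\mu+1$, so $k\ge3$ and $m>3/2$. In either event (C2) gives $m>\mu>400$, and hence $d\le m$.

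Choose $F\se H$ with $|F|\ge2$ so as to minimise $\lambda(F)+(\dim F)/(dm)$. Put $d'=\dim F\ge2$ and $\sigma=\lambda(F)$. Comparing $F$ with $H$, and using $1/\mu>(d-1)/m$, we get
\begin{equation}\label{eq:sigma}
\sigma\le\alpha+\frac{d-d'}{dm}<1-\frac{d'-1}{m},\qquad\text{so}\qquad|F|>(m+1)(d'-1).
\end{equation}
It suffices to find a sparse set meeting every copy of $F$. In this proof, a copy means a copy of $F$.

We group the copies into classes. If $d'\ge3$, the classes are the connected components of the hypergraph of copies. If $d'=2$, two copies are in the same class when they have the same span. The union of the copies in a class is a \emph{piece}.

\begin{claim}\label{cl:pieces}
Every piece has at most $m^4$ elements. Any $j\ge1$ distinct pieces have a relation space of dimension at most $j-1$.
\end{claim}

\begin{proof}
Let $d'\ge3$. Every non-empty $W\subsetneq F$ has $\lambda(W)\ge\sigma+1/(dm)$. This follows from~\eqref{eq:sigma} if $|W|=1$, is clear if $\dim W=d'$, and follows from the choice of $F$ otherwise. Build a piece $K$ from one copy by repeatedly adding a copy that meets the current set and is not contained in it. By~\eqref{eq:submod}, each addition lowers $\lambda$ by at least $1/(dm)$. Thus $\lambda(K)\le\sigma<1$, and at most $dm$ copies are used, each of size at most $dm$. This bounds $|K|$. The pieces are disjoint, so~\eqref{eq:relations} gives the second statement.

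Let $d'=2$. A piece now has at most $2m$ elements. Choose one copy in each piece. Two chosen copies share at most one element. Consider the incidence graph between the chosen copies and the elements of $G$, and suppose that a shortest cycle passes through $j$ copies. These copies are spanned by the $j$ elements on the cycle, and by minimality they have no further overlaps. Their union has dimension at most $j$ and size $j(|F|-1)>jm$, which is impossible. So the graph is a forest. Hence any $j$ chosen copies cover more than $j(|F|-1)>jm$ elements, and span at least $j+1$ dimensions. Their relation space has dimension at most $2j-(j+1)$.
\end{proof}

Put $L=40\ln m$ and $b=\lceil12L\rceil$, and note that $2b\le\mu$.

\begin{claim}\label{cl:pool}
Every piece $K$ has a subset $P_K$ which contains at least three elements of each copy in $K$, and satisfies $|W|\le1+b(\dim W-1)$ for all non-empty $W\se P_K$.
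\end{claim}

\begin{proof}
Sample the elements of $K$ independently with probability $q=L/m\le1/25$. Let $P_K$ consist of the sampled elements that are parallel to no other sampled element.

Fix a copy $S\se K$. Its elements lie in distinct directions, so the events $x\in P_K$ for $x\in S$ are independent. The space $\langle S\rangle$ contains at most $m\sigma<m$ elements of $G\sm S$. Hence
\[
\mathbb E|S\cap P_K|\ge q(|S|-qm)\ge L(d'-1-q)\ge Ld'/4,
\]
and so
\[
\Pr\big[|S\cap P_K|\le2\big]\le4\,\mathbb E\,2^{-|S\cap P_K|}\le4e^{-Ld'/8}=4m^{-5d'} .
\]
A copy is determined by the image of a basis of $F$, so $K$ contains at most $m^{4d'}$ copies.

For $j\ge2$, at most $m^{4j}$ subspaces of dimension $j$ are spanned by elements of $K$. Each contains at most $mj$ elements of $K$. The probability that at least $bj/2\ge6Lj$ of these are sampled is at most $(e/6)^{6Lj}\le m^{-5j}$.

The probabilities of all these bad events sum to less than one. If none occurs, then $|W|<b(\dim W)/2\le b(\dim W-1)$ for every $W\se P_K$ with $\dim W\ge2$. If $\dim W=1$, then $|W|=1$ by construction.
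\end{proof}

We now delete at most two elements from each $P_K$ so that the union becomes sparse. Join each piece to the directions that it meets. The resulting bipartite graph is a forest. Indeed, take a cycle $K_1,\ell_1,\dots,K_j,\ell_j$, with indices modulo $j$, and non-zero vectors $v_i\in\ell_i$. Placing $v_i$ in $\langle K_i\rangle$ and $-v_i$ in $\langle K_{i+1}\rangle$ gives an element of $R(K_1,\dots,K_j)$. These $j$ elements are linearly independent, because $v_{i-1}$ and $v_i$ are. This contradicts Claim~\ref{cl:pieces}.

Root each tree at a direction. Obtain $P'_K$ from $P_K$ by deleting its element in the parent direction of $K$, if it has one. A direction can now meet $P'_K$ only if $K$ is its parent. So the sets $P'_K$ are disjoint, and their union $P$ has no two parallel elements.

Suppose that $W\se P$ meets exactly $j\ge1$ of the sets $P'_K$, in $W_1,\dots,W_j$. Claim~\ref{cl:pieces} gives $\dim W\ge\sum_i\dim W_i-(j-1)$. So, by Claim~\ref{cl:pool},
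\[
|W|\le j+b\sum_i(\dim W_i-1)\le j+b\dim W .
\]
By (M2), $P$ is the union of $b$ linearly independent sets and a set $I_0$ which meets each $P'_K$ at most once. The set $Z=P\sm I_0$ still meets every copy. If $W\se Z$ and $|W|\ge2$, then $\dim W\ge2$, and therefore
\[
|W|-1<b\dim W\le2b(\dim W-1)\le\mu(\dim W-1).\qedhere
\]
\end{proof}

For Schur's equation we apply Erd\H{o}s's construction of sum-free subsets~\cite{Erdos} along a chain of subspaces.

\begin{proof}[Proof of Lemma~\ref{lem:colour} in case \textup{(C3)}]
Here $\alpha=1/2$ and $m>\mu=2$. A copy now means a copy of $H$, and a \emph{piece} is the union of a connected component of the hypergraph of copies. By~\eqref{eq:submod} and Lemma~\ref{lem:basic}$(b)$, each piece has $\lambda\le1/2$, with equality only if it is a single copy.

\begin{claim}\label{cl:schur}
If a direction $\ell$ meets a piece $K$, then some sum-free subset of $K\sm\ell$ meets every copy in $K$.
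\end{claim}

\begin{proof}
We define subspaces $\ell=U_0\subset U_1\subset\cdots$ and sets $X_i=K\cap U_i$. While $X_i\ne K$, choose a copy $S$ which meets $X_i$ and is not contained in it, so that $U_{i+1}=U_i+\langle S\rangle$ has the least possible dimension. Put $D_i=X_{i+1}\sm X_i$. We show that every copy $S'$ with $S'\se X_{i+1}$ and $S'\not\se X_i$ satisfies
\begin{equation}\label{eq:twothirds}
|S'\cap D_i|>\tfrac23|D_i| .
\end{equation}
For $i=0$, we have $|D_0|\le md-1$ and $|S'\cap D_0|\ge m(d-\frac12)-1$. This gives~\eqref{eq:twothirds}, since $m(2d-3)>2$.

For $i\ge1$, let $s=\dim U_{i+1}-\dim U_i$, so that $1\le s\le d-1$. The set $X_1$ lies in the span of a copy that it contains, so $\lambda(X_1)\le1/2$, and~\eqref{eq:submod} gives $\lambda(X_i)\le1/2$ by induction. As $\lambda(X_{i+1})\ge0$, we get $|D_i|\le m(s+\frac12)\le\frac32ms$. If $S'$ avoids $X_i$, then $|S'\cap D_i|=m(d-\frac12)>ms$. Otherwise let $W=S'\cap X_i$. Then $d-\dim W\ge s$ by the choice of $S$, and $\lambda(W)>\lambda(S')$. So again $|S'\cap D_i|>m(d-\dim W)\ge ms$. This proves~\eqref{eq:twothirds}.

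Let $\Gamma$ be the additive group generated by $K$. We construct a homomorphism $\varphi\colon\Gamma\to\mathbb R/\Z$, starting with $\varphi=0$ on $\Gamma\cap U_0$. The quotient $(\Gamma\cap U_{i+1})/(\Gamma\cap U_i)$ is free. So, under a uniformly random extension of $\varphi$ from $\Gamma\cap U_i$ to $\Gamma\cap U_{i+1}$, each $\varphi(x)$ with $x\in D_i$ is uniform. Choose an extension that sends at least a third of $D_i$ into $(\frac13,\frac23)$. In the end, the set $\{x\in K:\varphi(x)\in(\frac13,\frac23)\}$ is sum-free and avoids $\ell$. By~\eqref{eq:twothirds}, it meets every copy in $K$.
\end{proof}

We may assume that $G$ is the union of its pieces $K_1,\dots,K_j$, and we use induction on $j$. Call a triple with $x+y=z$ \emph{crossing} if it is not contained in one piece. Placing $x,y,-z$ in the summands of the pieces containing $x,y,z$ turns it into an element of $R(K_1,\dots,K_j)$. By~\eqref{eq:relations}, all these elements are spanned by at most $j/2$ of them. Since $3j/2<2j$, some piece $K$ meets at most one of the spanning triples. Hence there is a direction $\ell$ such that, whenever a crossing triple has exactly one element in $K$, that element lies in $\ell$. We may assume that $\ell$ meets $K$.

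Take a set $Z'$ for $G\sm K$ by induction. If $K$ is a single copy, add one element of $K\sm\ell$ to $Z'$. Otherwise $\lambda(K)<1/2$, so~\eqref{eq:relations} gives $\langle K\rangle\cap\langle K'\rangle=\{0\}$ for every other piece $K'$. No crossing triple then has exactly two elements in $K$, and we add the set from Claim~\ref{cl:schur} to $Z'$. In both situations the result is sum-free and meets every copy.
\end{proof}

\section{The algorithm}\label{sec:algo}

We now define \explore. It numbers the points of $\cS_0$ by $1,2,\dots$, and gives the next unused numbers to new points as they arrive. An edge \emph{leaves} a set $X$ if it meets $X$ and is not contained in $X$. If the current system $\cS$ has point set $X$, the algorithm applies the first of the following rules that is available, using only edges of $\cH$.

\begin{enumerate}[label=(E\arabic*)]
\item If an edge $E$ with all its points in $X$ satisfies $\cS\cup E\ne\cS$, add $E$. This step is degenerate.
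\item If a red edge leaves $X$, let $x$ be the earliest point of $X$ in such an edge, and add one such edge $E$ through $x$. This step is regular if $E\cap X=\{x\}$, and degenerate otherwise.
\item If a blue edge leaves $X$, let $x$ be the earliest point of $X$ in such an edge, and choose one such edge $C$ through $x$. For each $y\in C\sm X$, choose a red edge $P_y$ with $P_y\cap C=\{y\}$. Add the \emph{flower} formed by $C$ and the \emph{petals} $P_y$. This step is regular if $C\cap X=\{x\}$ and the petals are pairwise disjoint, and degenerate otherwise.
\end{enumerate}
The algorithm stops when no rule is available. In (E2) and (E3), we call $x$ the \emph{root} of the step. The petals exist by Lemma~\ref{lem:critical}. They are disjoint from $X$, because (E2) was not available.

\begin{proof}[Proof of Lemma~\ref{lem:steps}$(a)$]
Rules (E2) and (E3) add points. Rule (E1) keeps the points and lowers the dimension. So the algorithm stops. At that moment no edge leaves $X$, and as $\cH$ is connected we have $X=V$. The current subspace contains $U|_X$ at all times. At the end it is also contained in $U$, because (E1) is not available.
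\end{proof}

\section{The algorithm analysis}\label{sec:analysis}

It remains to follow the changes in $\lambda$ and to count the possible outcomes.

\begin{proof}[Proof of Lemma~\ref{lem:steps}$(b)$]
Rule (E1) clearly lowers $\lambda$. Suppose that a red edge $(E,U_E)$ is added to a system which it meets in a non-empty set $W\subsetneq E$. The dimension grows by at most $d-\dim U_E|_W$, so $\lambda$ changes by at most
\[
\alpha-\big(\dim U_E|_W-|W|/m\big).
\]
By Lemma~\ref{lem:basic}$(b)$, this is at most zero, and it is negative if $|W|\ge2$. This settles (E2).

Now consider (E3). Split the petals into connected components, and let $(Q_i,U_i)$, for $1\le i\le j$, be the unions of these components. By the previous paragraph, $\lambda(Q_i,U_i)\le\alpha$. The sets $W_0=C\cap X$ and $W_i=C\cap Q_i$ partition $C$ into at least two non-empty parts. The step is regular exactly when all parts are singletons.

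Let $N$ be the space of vectors of the new system that vanish on $X$. The dimension grows by at most $\dim N$. A vector of $N$ that also vanishes on $C$ restricts on each $Q_i$ to a vector of $U_i$ vanishing on $W_i$. Thus
\[
\dim N\le\dim N|_C+\sum_{i=1}^j\big(\dim U_i-\dim U_i|_{W_i}\big).
\]
There are $\sum_i|Q_i|$ new points, so the change in $\lambda$ is at most
\begin{equation}\label{eq:flower}
\dim N|_C+\sum_{i=1}^j\big(\alpha-\dim U_i|_{W_i}\big).
\end{equation}

In cases (C1) and (C2), we have $\dim U_i|_{W_i}\ge\rho(W_i)$ by (T1), and $\dim U(C)|_{W_0}\ge\rho(W_0)$ by (T2). The latter gives $\dim N|_C\le\rho(C)-\rho(W_0)$. Since $|C|=\sum_{i\ge0}|W_i|$, the quantity~\eqref{eq:flower} is at most
\[
\nu(C)-\nu(W_0)+\sum_{i=1}^j\big(\alpha-\nu(W_i)\big)\le\sum_{i=0}^j\big(\alpha-\nu(W_i)\big).
\]
Each term of the last sum is zero if $|W_i|=1$. Otherwise it is negative, by the minimality of $C$.

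In case (C3), we have $\alpha=1/2$ and $\dim N|_C\le2-|W_0|$. So~\eqref{eq:flower} is at most $0$ for a regular step, and at most $-1/2$ if $|W_0|=2$. The remaining possibility is that $|W_0|=1$, $j=1$ and $|W_1|=2$. If $\dim U_1|_{W_1}=2$, then~\eqref{eq:flower} is at most $-1/2$. If not, every vector of $N|_C$ agrees with a multiple of $\iota_C$ on $W_1$, and hence on $C$. As it vanishes on $W_0$, it is zero, and again~\eqref{eq:flower} is at most $-1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We count the systems $\cS_t$ with their points replaced by their numbers. A step adds at most $h$ edges, on at most $b:=hk$ points. Record its rule, whether it is regular, and the isomorphism class of the union of these edges, with its points ordered by number and its old points marked. There are boundedly many possible records. The record and the numbers of the old points determine $\cS_i$ from $\cS_{i-1}$.

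All numbers are at most $b(t+1)$. So there are at most $(b(t+1))^{bD}$ choices for the old points of the degenerate steps.

The only old point of a regular step is its root. The roots of the steps using (E2) form a non-decreasing sequence. Indeed, suppose that $x$ is a point of $\cS_i$, and that a red edge through $x$ leaves the point set of a later system. Then this edge already leaves the point set of $\cS_i$. The same argument applies to (E3). Hence there are at most $2^{t+b(t+1)}$ choices for each of the two sequences of roots.

The product of these bounds is at most $M^{t+1}$ for a suitable $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

This section is independent of the previous ones, and we reuse their letters. We construct $A$ so that every colouring without a red solution has many blue $t$-point patterns of one shape. We then construct $B$ so that such patterns, whatever their shape, make it easier to solve. The first step uses a random set that contains a translate of every small set, as in~\cite{ABS}.

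\begin{lemma}\label{lem:pattern}
For every large $t$, there are sets $H\subsetneq K\subset\Z$ with $6^t\le|H|\le8\cdot6^t$ and $|K|\le\frac32|H|$, such that $K\sm Z$ contains a translate of $H$ whenever $|Z|\le t$.
\end{lemma}

\begin{proof}
Let $Q=6^t$, and put each element of $\Z/Q\Z$ into $D$ independently with probability $1/5$. A set of $t$ residues has at least $Q/t^2$ pairwise disjoint translates. The probability that none lies in $D$ is at most $\exp(-(6/5)^t/t^2)=o(Q^{-t})$. So we can fix $D$ with $|D|\le Q/4$ that contains a translate of every set of $t$ residues. Take $K=\{0,\dots,9Q-1\}$ and $H=\{0\le x<8Q:x\bmod Q\notin D\}$. Given $Z$, choose $0\le y<Q$ with $Z-y\se D$ modulo $Q$. Then $H+y\se K\sm Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a large $t$, and take $H,K$ from Lemma~\ref{lem:pattern}. Let $\cP$ be the family of $t$-subsets of $K$, and let $N=|\cP|$. Put $u=(t-2)N+1$ and $w=tN$. For $0\le\kappa\le1/N$, define
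\[
\beta=\frac{t-2+\kappa}{t},\qquad\beta'=2-(2-\beta)\frac{|K|}{|H|},\qquad\gamma=\beta'+(N-1)\kappa-1 .
\]
Then $1/4\le\beta'<\beta\le1-1/t$. Moreover, $\gamma$ is linear in $\kappa$, negative at $0$ and positive at $1/N$. So we can fix $\kappa$ with
\begin{equation}\label{eq:gamma}
0<\gamma<\kappa<1/N<\beta' .
\end{equation}
Then $\beta<u/w$, and we fix an integer $g$ with $(1-1/g)u/w>\beta$.

\smallskip
\emph{The matrices.} Let $A$ have full row rank, columns indexed by $H$, and kernel consisting of the affine functions on $H$. This is a Rado matrix with $m(A)=|H|-1$.

For $P=\{p_1<\dots<p_t\}\in\cP$, let $\ell_P\colon\Z^t\to\Z^{t-2}$ be a linear map whose rational kernel is spanned by $(1,\dots,1)$ and $(p_1,\dots,p_t)$. A non-zero affine function has at most one zero, so any $j$ columns of $\ell_P$ have rank $\min\{j,t-2\}$. For $x=(x_P)_{P\in\cP}\in\Z^w$, with blocks $x_P\in\Z^t$, let
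\[
L(x)=\Big(\big(\ell_P(x_P)\big)_{P\in\cP},\ \sum_{P\in\cP}(2x_{P,1}-x_{P,2})\Big)\in\Z^u .
\]
This map has rank $u$. Let $B$ be the $(g-1)u\times gw$ matrix of the equations
\[
L(x^1)=L(x^2)=\dots=L(x^g).
\]
Constant vectors lie in $\ker B$. So does the vector with entries $p_i-2p_1+p_2$ on a single block $x^j_P$, and zero elsewhere. These entries are positive and distinct, so a suitable positive combination of such vectors has distinct positive entries. Hence $B$ is a Rado matrix. The same vectors show that $\dim_BW\ge\max\{2,|W|/t\}$ for $|W|\ge2$, so $m(B)<2t<m(A)$. Taking $W$ to be all the columns gives
\[
\alpha:=1-\frac1{m(B)}\ge\frac{(g-1)u}{gw-1}>\beta>1-\frac2t .
\]
Thus $m(B)>t/2$ and $m(A)<8\cdot6^t\le e^{2t}\le e^{4m(B)}$.

We have $m(A,B)=|H|/(2-\alpha)$ and $\beta<\alpha$. So it suffices to show that $[n]_p\to(A,B)$ with high probability, that is, with probability tending to one, when $p=n^{-(2-\beta)/|H|}$.

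\smallskip
\emph{Two properties of $[n]_p$.} For $F\in\{H,K\}$, a \emph{copy} of $F$ is a set $\xi+\eta F\se[n]$ with $\xi\in\Z$ and $\eta\in\N$. The expected number of copies in $[n]_p$ has order $n^2p^{|F|}$, which is $n^\beta$ for $H$ and $n^{\beta'}$ for $K$. The expected number of pairs of distinct intersecting copies of $F$ is
\[
O\big(n^3p^{2|F|-1}+n^2p^{|F|+1}\big)=o\big(n^2p^{|F|}\big),
\]
because $np^{|F|-1}\le n^{\beta-1+2/|H|}=o(1)$. By the inequalities of Chebyshev and Markov, and since $\beta'<\beta$, the following holds with high probability.
\begin{enumerate}[label=(P\arabic*)]
\item The set $[n]_p$ contains $\Theta(n^\beta)$ copies of $H$ and $\Theta(n^{\beta'})$ copies of $K$, all pairwise disjoint.
\end{enumerate}

Fix $P_0\in\cP$ and $h_0\in H$. We have one \emph{special slot}, and an \emph{ordinary slot} $(P,i)$ for each $P\ne P_0$ and $1\le i\le t$. For a set $J$ of slots, a \emph{$J$-selection} assigns pairwise disjoint copies to the slots in $J$: a copy of $K$ to the special slot, and copies of $H$ to the ordinary ones. It determines a vector $x\in\Z^w$ as follows. A copy $\xi+\eta K$ in the special slot sets $x_{P_0}=\xi+\eta P_0$. A copy $\xi+\eta H$ in slot $(P,i)$ sets $x_{P,i}=\xi+\eta h_0$. All other entries are zero. The \emph{value} of the selection is $L(x)$. We claim that, for a large constant $R\ge g$, the following holds with high probability.
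\begin{enumerate}[label=(P\arabic*),start=2]
\item For all $P_0$ and $h_0$, and every non-empty proper set $J$ of slots, $[n]_p$ does not contain $R$ pairwise disjoint $J$-selections of the same value.
\end{enumerate}

The value is a linear function of the $2|J|$ parameters $\xi,\eta$. Let $\varrho$ be its rank. Let $\omega$ be the total weight of $J$, where the special slot weighs $\beta'$ and each ordinary slot weighs $\beta$. There are $O(n^u)$ values, and $O(n^{2|J|-\varrho})$ selections of each value. Each lies in $[n]_p$ with probability $n^{\omega-2|J|}$. So the expected number of $R$-tuples violating (P2) is $O(n^{u+R(\omega-\varrho)})$, and it is enough to show that $\omega<\varrho$.

Suppose that $J$ contains $j_P$ slots of the block $P\ne P_0$. This block contributes $\min\{j_P,t-2\}$ to $\varrho$ through $\ell_P$, and contributes $j_P\beta$ to $\omega$. The difference $j_P\beta-\min\{j_P,t-2\}$ is zero for $j_P=0$, negative for $1\le j_P\le t-1$, and equal to $\kappa$ for $j_P=t$. So $\omega<\varrho$ if $J$ contains neither the special slot nor a whole block.

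Otherwise, we can add a constant to all the entries of some block, and this changes only the last coordinate of $L$. That raises our bound on $\varrho$ by one. As $J$ is proper, it misses the special slot or part of a block. So $\omega-\varrho\le\gamma-\min\{\beta',\kappa\}<0$ by~\eqref{eq:gamma}. This proves (P2).

\smallskip
\emph{Finding a solution.} Assume (P1) and (P2), and colour $[n]_p$ with no red solution of $Ax=0$ in distinct integers. Each copy of $H$ in $[n]_p$ has a blue point. By Lemma~\ref{lem:pattern}, each copy of $K$ has at least $t$ blue points. Keeping a constant proportion of the copies in (P1), we may assume that there are $h_0$ and $P_0$ such that $\xi+\eta h_0$ is blue in each copy of $H$, and $\xi+\eta P_0$ is blue in each copy of $K$.

Divide these copies of $H$ evenly among the ordinary slots, and give the copies of $K$ to the special slot. Choosing one copy for every slot gives $\Theta(n^{\beta'+t(N-1)\beta})$ selections. Their vectors are blue and satisfy $\ell_{P_0}(x_{P_0})=0$, so they take $O(n^{(t-2)(N-1)+1})$ values. Hence $\Omega(n^\gamma)$ of them have the same value.

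The Erd\H{o}s--Rado lemma~\cite{ER} states that every large enough family of sets of a fixed size contains $R$ sets whose pairwise intersections are all equal. Apply it to these selections, viewed as sets of copies. We obtain $R$ selections of the same value, and a non-empty set $J$ of slots, such that they agree outside $J$ and use pairwise distinct copies on $J$. Their restrictions to $J$ also have equal values, so (P2) forces $J$ to contain every slot. The vectors of any $g$ of them form a blue solution of $Bx=0$ with distinct entries.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:basic}}

Let $A$ be a Rado matrix, and suppose that $\dim_A\{i,j\}\le1$ for some $i\ne j$. As there is a solution in distinct positive integers, all solutions satisfy $x_i=cx_j$ for some fixed $c>0$ with $c\ne1$. Colouring $x$ by the parity of $\lfloor\log_cx\rfloor$ then leaves no monochromatic solution, a contradiction. So any two coordinate functionals are linearly independent. Since $A\ne0$, taking $W$ to be all the columns shows that $m(A)>1$.

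Every set $W$ of at least two columns of $A_1$ satisfies
\[
|W|\le m(A_1)(\dim_{A_1}W-1)+1\le m(A_1)(\dim_{A_1}W-\alpha),
\]
so $m\le m(A_1)$. A set attaining $m(A_1)$ satisfies $|W|\ge\mu(\dim_{A_1}W-1)+1=\mu(\dim_{A_1}W-\alpha)$, so $m\ge\mu$. This proves $(a)$.

By~\eqref{eq:mAB}, we have $\lambda(W)\ge\alpha$ for $W\se H$ with $|W|\ge2$, with equality exactly when $W$ attains the maximum. By the minimality of the critical set, this happens only for $W=H$. A singleton has $\lambda=1-1/m\ge\alpha$, with equality only if $m=\mu$. This proves $(b)$.

For $(c)$, note that $m\le(d-1)\mu$ implies (C1), because $\alpha\mu=\mu-1\le a$. So condition $(i)$ of Theorem~\ref{thm:main} gives (C1) or (C2), and condition $(iii)$ gives (C1) or (C3). Assume $(ii)$. If $\mu\ge2$, then
\[
m(d-\alpha)=k\le(d-1)\big(1+(d-1)\mu\big)=(d-1)\mu(d-\alpha),
\]
so $m\le(d-1)\mu$. If $\mu<2$, then $\alpha<1/2$ and $k\le(d-1)(2d-1)$, so
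\[
\alpha m=\frac{\alpha k}{d-\alpha}\le\frac{k}{2d-1}\le d-1 .
\]
In both situations (C1) holds. \qed

\end{document}
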